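\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}
\newcommand{\F}{\mathcal{F}}

\title{Determining the $\F$-Thickness of Graphs Is NP-Hard:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a proper graph class that is closed under topological minors and
$1$-sums and contains a triangle. Lee, Liu, and Tsai (2026) proved that, for
every fixed $k\ge 3$, it is NP-hard to decide whether the edges of a graph can
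be covered by $k$ members of $\F$. In particular, outerthickness is NP-hard.

We give a one-page proof of their theorem. Its only gadget is a minimal
No-instance with one edge deleted. The edge labeling, the density bound for
topological minors, and the independent-set argument of the original proof are
no longer needed.

A separate short reduction with the same gadget proves hardness for $k=2$, which
Lee, Liu, and Tsai left open. Thus it is NP-complete to decide whether a graph
is the union of two outerplanar graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{thickness} of a graph is the least number of planar subgraphs that
cover its edges. The \emph{outerthickness}, introduced by Guy
(1974)~\cite{Guy74}, is the least number of outerplanar subgraphs that do so.
Mansfield (1983)~\cite{Mansfield83} showed that recognizing graphs of thickness
at most $2$ is NP-complete. The complexity of outerthickness was settled only by
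Lee, Liu, and Tsai (2026)~\cite{LLT26}, who treated the following problem for a
wide range of graph classes $\F$.

\begin{problem}[$P_{\F}$, or $\F$-Thickness]~
\begin{itemize}
\item \textbf{Input:} A simple graph $G=(V,E)$ and an integer $k\ge 1$.
\item \textbf{Question:} Can $E$ be covered by at most $k$ subsets $E_i$, each
satisfying $(V,E_i)\in\F$?
\end{itemize}
\end{problem}

Our main purpose is to give a simpler proof of their main theorem. A class is
\emph{proper} if some graph does not belong to it.

\begin{theorem}[Lee, Liu, and Tsai~\cite{LLT26}]\label{thm:main}
Let $\F$ be a proper graph class such that
\begin{enumerate}[label=(\alph*)]
\item $\F$ is closed under topological minors,\footnote{If a subdivision of $X$
is a subgraph of a member of $\F$, then $X\in\F$.}
\item $\F$ is closed under $1$-sums,\footnote{If $X_1,X_2\in\F$ have exactly one
node in common, then $X_1\cup X_2\in\F$.} and
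\item $\F$ contains the triangle $K_3$.
\end{enumerate}
Then $P_{\F}$ is NP-hard for every fixed integer $k\ge 3$.
\end{theorem}

The arXiv version of~\cite{LLT26}, to which our comparisons refer, also assumes
that membership in $\F$ is decidable. We do not use this assumption.

Lee, Liu, and Tsai reduce from edge-coloring of $k$-regular graphs. They extend
each input edge to a triangle whose third node lies in an edge-maximal
Yes-instance of constant size. These third nodes must form a large independent
set, which they obtain from the Bollob\'as--Thomason density theorem and the
Caro--Wei bound. As only constantly many such nodes are available, the input
edges have to share them. The sharing is controlled by a labeling that
distinguishes any two edges on a path of length at most $3$.

We keep their source problem and their triangles. The two arguments that drive
the reduction, smoothing a path into a forbidden edge and the pigeonhole step at
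a node of degree $k$, are also theirs. What we add is one observation. Delete an
edge $\{x,y\}$ from a minimal No-instance. In any solution for the remaining
graph, $x$ and $y$ are connected in \emph{every} part, since otherwise
$\{x,y\}$ could be put back as a bridge. Copies of this graph can therefore be
combined, and each input edge can have a third node of its own. This removes the
labeling, the independent set, and both extremal bounds. We only need some
No-instance to exist, and Ramsey's theorem provides one.

Gadgets cut from minimal non-colorable graphs are a standard device, for example
in Ramsey theory~\cite{BEL76}. Bibrowski and Masa\v{r}\'{\i}k (2026)~\cite{BM26}
also exploit a gadget that is connected in each part, namely $K_5$. They prove
hardness for $k=2$ when $\F$ is the class of \emph{triangular forests}, the
graphs with no cycle longer than $3$. Both~\cite{LLT26} and~\cite{BM26} leave the
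case $k=2$ of outerthickness open. Our gadget settles this case for all the
classes in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:two}
Under the hypotheses of Theorem~\ref{thm:main}, $P_{\F}$ is NP-hard for $k=2$.
\end{theorem}

If membership in $\F$ can be tested in polynomial time, then $P_{\F}$ is in NP,
with the cover as a certificate. This applies to outerplanar
graphs~\cite{Mitchell79} and to planar graphs~\cite{HT74}.
Table~\ref{tab:classes} lists further classes.

\begin{corollary}
For every fixed integer $k\ge 2$, it is NP-complete to decide whether a graph
has outerthickness at most $k$. The same holds for thickness.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
$\F$ & $k=2$ & each $k\ge 3$\\
\midrule
triangular forests & \cite{BM26} & \cite{LLT26}\\
cacti (possibly disconnected) & Theorem~\ref{thm:two} & \cite{LLT26}\\
outerplanar graphs & Theorem~\ref{thm:two} & \cite{LLT26}\\
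planar graphs & \cite{Mansfield83} & \cite{LLT26}\\
treewidth at most $t$, for fixed $t\ge 2$ & Theorem~\ref{thm:two} & \cite{LLT26}\\
\bottomrule
\end{tabular}
\caption{Sources for the NP-hardness of $P_{\F}$. The proofs below cover every
entry.}\label{tab:classes}
\end{table}

\subsection{Paper Organization}

Section~\ref{sec:prel} fixes the terminology and states the problems from which
we reduce. Section~\ref{sec:main} contains the entire proof of
Theorem~\ref{thm:main}. Section~\ref{sec:two}, which that proof does not use,
proves Theorem~\ref{thm:two}. Section~\ref{sec:con} closes with remarks on the
gadget.

\section{Preliminaries}\label{sec:prel}

Graphs are finite, undirected, and simple unless they are called multigraphs. We
write $[k]=\{1,\dots,k\}$. The \emph{inner nodes} of a path are its nodes other
than its two ends.

Throughout, $k$ is fixed and $\F$ satisfies the hypotheses of
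Theorem~\ref{thm:main}. By (a), $\F$ is closed under subgraphs, so $K_2\in\F$ by
(c). Hence $\F$ contains all trees by (b), and so it contains all edgeless
graphs.

A \emph{coloring} of a graph $X$ is any map $E(X)\to[k]$. Its $i$-th
\emph{layer} is the spanning subgraph of $X$ formed by the edges of color $i$.
The coloring is \emph{valid} if all $k$ layers belong to $\F$. Overlaps in a
cover can be deleted and empty parts can be added, so $P_{\F}$ asks exactly
whether the input has a valid coloring. A valid coloring remains valid when
restricted to a subgraph.

A coloring is \emph{proper} if edges with a common endnode have different
colors. Theorem~\ref{thm:main} is proved by reduction from the following
problem.

\begin{theorem}[Edge-Coloring~\cite{Holyer81,LG83}]\label{thm:edge}
For every fixed $k\ge 3$, it is NP-complete to decide whether a $k$-regular
graph has a proper coloring with $k$ colors.
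\end{theorem}

The next result is used only for Theorem~\ref{thm:two}.

\begin{theorem}[Rainbow Spanning Trees~{\cite[Theorem~1]{BCK23}}]\label{thm:rainbow}
The following problem is NP-complete. Given a loopless multigraph with $n$ nodes
and $2(n-1)$ edges, and a partition of its edges into $n-1$ pairs, decide whether
the edges can be partitioned into two spanning trees that are \emph{rainbow},
that is, contain exactly one edge of each pair.
\end{theorem}

\section{NP-Hardness of $\F$-Thickness}\label{sec:main}

We use the following gadget, whose existence is proved in
Section~\ref{sec:deferred}. It depends only on $\F$ and $k$, so it is a constant
of the reduction.

\begin{proposition}\label{pro:B}
For every $k\ge 2$, there is a graph $B$ with two non-adjacent nodes $x$ and $y$
such that $B$ has a valid coloring and the following hold for every valid
coloring of a graph $X\supseteq B$ and every $i\in[k]$.
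\begin{enumerate}[label=(\roman*)]
\item $B$ contains an $x$--$y$ path of color $i$.
\item Every $x$--$y$ path of color $i$ in $X$ has an inner node in $B$.
\end{enumerate}
\end{proposition}

Let $k\ge 3$, and let $G$ be a $k$-regular graph. We build $G'$ from $G$ in
linear time, as shown in Figure~\ref{fig:reduction}.
\begin{itemize}
\item For each $e\in E(G)$, add a new copy $B_e$ of $B$, and let $w_e$ be its
copy of $x$. Identify all the copies of $y$ into one node $r$.
\item For each $e=\{u,v\}\in E(G)$, add the edges $\{u,w_e\}$ and $\{v,w_e\}$.
Together with $e$, they form a triangle $\Delta_e$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},font=\small]
\draw[fill=gray!20] (-1.5,1.1) to[bend left=35] (0,2.7) to[bend left=35] (-1.5,1.1);
\draw[fill=gray!20] (1.5,1.1) to[bend left=35] (0,2.7) to[bend left=35] (1.5,1.1);
\node at (-0.75,1.9) {$B_e$};
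\node at (0.75,1.9) {$B_f$};
\node[v,label=above:$r$] at (0,2.7) {};
\node[v,label=left:$w_e$] (we) at (-1.5,1.1) {};
\node[v,label=right:$w_f$] (wf) at (1.5,1.1) {};
\node[v] (a) at (-3,0) {};
\node[v,label=below:$u$] (b) at (0,0) {};
\node[v] (c) at (3,0) {};
\draw[very thick] (a) -- node[below] {$e$} (b) -- node[below] {$f$} (c);
\draw (a) -- (we) -- (b) -- (wf) -- (c);
\end{tikzpicture}
\caption{The part of $G'$ arising from two edges $e$ and $f$ of $G$ that meet at
$u$.}\label{fig:reduction}
\end{figure}

\begin{lemma}\label{lem:main}
$G$ has a proper coloring if and only if $G'$ has a valid coloring.
\end{lemma}

\begin{proof}
Given a proper coloring of $G$, color each $B_e$ validly, and give all of
$\Delta_e$ the color of $e$. The edges of $G$ of color $i$ form a perfect
matching. Hence the $i$-th layer of $G'$ is obtained by gluing the $i$-th layers
of the $B_e$ at $r$, and then attaching node-disjoint triangles $\Delta_e$, each
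at its node $w_e$. Every step is a $1$-sum, so this layer is in $\F$ by (b) and
(c).

Conversely, fix a valid coloring of $G'$.

\begin{claim}\label{clm:path}
If $e\ne f$, then no monochromatic $w_e$--$w_f$ path has all its inner nodes
in~$G$.
\end{claim}
\begin{claimproof}
By Proposition~\ref{pro:B}(i), such a path could be continued in the same color
from $w_f$ to $r$ inside $B_f$. The resulting $w_e$--$r$ path has no inner node
in $B_e$, contrary to Proposition~\ref{pro:B}(ii).
\end{claimproof}

For each $u\in V(G)$, Claim~\ref{clm:path} shows that the $k$ edges $\{u,w_e\}$
with $u\in e$ have distinct colors. Thus every color occurs among them. Now let
$e=\{u,v\}\in E(G)$ have color $i$, and choose edges $\{u,w_f\}$ and $\{v,w_g\}$
of color $i$. The walk $(w_f,u,v,w_g)$ is monochromatic, so $f=g$ by
Claim~\ref{clm:path}. This edge of $G$ contains both $u$ and $v$, so it is $e$.
Therefore $\Delta_e$ is monochromatic. The edges $e$ of $G$ at a node $u$ thus
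have the same colors as the edges $\{u,w_e\}$, which are distinct. So the
coloring is proper on $G$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:main} and
Theorem~\ref{thm:edge}.

\subsection{Proof of the Deferred Proposition}\label{sec:deferred}

\begin{proof}[Proof of Proposition~\ref{pro:B}]
Since $\F$ is proper and closed under subgraphs, $K_t\notin\F$ for some $t$. By
Ramsey's theorem~\cite{Ramsey30}, there is an $N$ such that every coloring of
$K_N$ has a monochromatic $K_t$. So $K_N$ has no valid coloring, whereas an
edgeless graph has one. Delete edges from $K_N$ one at a time until a valid
coloring first exists. Let $B$ be the resulting graph and $\{x,y\}$ the last
edge deleted. Then $B+\{x,y\}$ has no valid coloring.

Take a valid coloring of $X\supseteq B$, and let $L$ be the $i$-th layer of its
restriction to $B$. Then $L+\{x,y\}\notin\F$, or else giving $\{x,y\}$ color $i$
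would color $B+\{x,y\}$ validly.

If (i) fails, then $L$ splits into the component containing $x$ and the rest,
which contains $y$. Both are in $\F$, and two $1$-sums with $K_2$ join them into
$L+\{x,y\}$. So $L+\{x,y\}\in\F$ by (b), a contradiction.

If a path $P$ violates (ii), then $L\cup P$ is a subdivision of $L+\{x,y\}$
inside the $i$-th layer of $X$. So $L+\{x,y\}\in\F$ by (a), again a
contradiction.
\end{proof}

\section{NP-Hardness for Two Parts}\label{sec:two}

Let $k=2$, and let the $n$-node multigraph $G$, with its edges paired, be an
instance of the problem in Theorem~\ref{thm:rainbow}. We first build a simple
graph $S$ from $G$.
\begin{itemize}
\item Replace each edge $e$, with ends $u$ and $v$, by a path
$(u,w_{e,u},w_{e,v},v)$ with two new inner nodes. Call the first and last edges
of this path \emph{links}.
\item For each pair $p$, add a node $z_p$. For each $e\in p$, with ends $u$ and
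$v$, join $z_p$ to $w_{e,u}$ and $w_{e,v}$. These three nodes form a triangle
$\Delta_e$.
\end{itemize}
A similar use of one new node per pair appears in the reduction to parity
spanning trees in~\cite{BCK23}. The graph $S$ has $n+5(n-1)$ nodes, $4(n-1)$
links, and $2(n-1)$ triangles $\Delta_e$. Its edges other than links form
node-disjoint bowties, so the $\Delta_e$ are its only cycles without links.

Obtain $G'$ from $S$ by replacing each link with a new copy of $B$, identifying
$x$ and $y$ with the two ends of the link. This takes linear time.

\begin{lemma}\label{lem:two}
The edges of $G$ can be partitioned into two rainbow spanning trees if and only
if $G'$ has a valid coloring.
\end{lemma}

\begin{proof}
Let $T_1,T_2$ be such a partition. Color each copy of $B$ validly, and give
$\Delta_e$ color $i$ when $e\in T_i$. To build the $i$-th layer of $G'$, start
from one node of $G$ and traverse $T_i$ outwards. On following an edge $e$ from
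$u$ to a new node $v$, attach three graphs in turn: the $i$-th layer of the copy
of $B$ between $u$ and $w_{e,u}$, the triangle $\Delta_e$, and the $i$-th layer
of the copy between $w_{e,v}$ and $v$. Each step is a $1$-sum, since each $z_p$
is used exactly once. Finally, attach the $i$-th layer of each remaining copy of
$B$ at its node of $G$. These steps are also $1$-sums, so the layer is in $\F$.

Conversely, fix a valid coloring of $G'$. For $i\in[2]$, let $S_i$ be the
spanning subgraph of $S$ formed by all the links and by the triangle edges of
color $i$.

\begin{claim}\label{clm:link}
No cycle of $S_i$ contains a link.
\end{claim}
\begin{claimproof}
Suppose that a cycle contains a link $\ell$. Delete $\ell$, and replace every
other link of the cycle by a path of color $i$ in its copy of $B$, using
Proposition~\ref{pro:B}(i). The result is a path of color $i$ between the ends
of $\ell$ with no inner node in the copy that replaced $\ell$. This contradicts
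Proposition~\ref{pro:B}(ii).
\end{claimproof}

Obtain $R_i$ from $S_i$ by deleting one edge from each $\Delta_e$ that is
entirely of color $i$. By Claim~\ref{clm:link}, $R_i$ is a forest, so it has at
most $|V(S)|-1=6(n-1)$ edges. It contains all $4(n-1)$ links, and hence at most
$2(n-1)$ triangle edges. So $R_1$ and $R_2$ together have at most $4(n-1)$
triangle edges. Each of the $2(n-1)$ triangles contributes two edges to this
total if it is monochromatic, and three otherwise. It follows that every
$\Delta_e$ is monochromatic and that both $R_i$ are spanning trees of $S$.

Let $T_i$ be the set of edges $e$ of $G$ for which $\Delta_e$ has color $i$. No
node $z_p$ is isolated in $R_1$ or in $R_2$, so each pair has one edge in $T_1$
and one in $T_2$. In particular, $|T_i|=n-1$. A cycle in $T_i$, even one formed
by two parallel edges, would give a cycle of $S_i$ containing a link, contrary
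to Claim~\ref{clm:link}. Hence $T_1$ and $T_2$ are rainbow spanning trees.
\end{proof}

Theorem~\ref{thm:two} follows from Lemma~\ref{lem:two} and
Theorem~\ref{thm:rainbow}.

\section{Concluding Remarks}\label{sec:con}

The proof of Proposition~\ref{pro:B} applies to any graph $B$ that has a valid
coloring and ceases to have one when an edge is added. For outerthickness with
$k=2$, one may take $K_7$ minus an edge~\cite{OOV26}. If membership in $\F$ is
decidable, a suitable $B$ can be found by exhaustive search. If it is not, the
reduction still exists, because $B$ is a single finite graph.

Neither reduction uses the structure of $\F$ beyond this gadget and the three
conditions. Together they show that, for the classes in Theorem~\ref{thm:main},
$P_{\F}$ is NP-hard for every fixed $k$ except possibly $k=1$, where it is the
recognition problem for $\F$.

\end{document}
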